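\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\FF}{\mathbb F}
\newcommand{\sdet}{\mathrm{sdet}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Arbitrary Sklyanin minors]{Identities for arbitrary Sklyanin minors and the center of the quantum space of bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing and Zhang proved Jacobi, Cayley, Muir and Sylvester identities for principal Sklyanin minors of $q$-symmetric and $q$-antisymmetric matrices, and found the centers of the corresponding algebras. We remove both the symmetry condition and the restriction to principal minors. The four identities hold for all Sklyanin minors in the algebra defined by the reflection equation alone, over any field and for any $q\ne0$. In characteristic zero, for $q$ not a root of unity, the center of this algebra is freely generated by $\lfloor N/2\rfloor+1$ explicit elements. Over $\mathbb C(q)$ it maps onto the centers found by Jing and Zhang, and the center of the skew field of fractions is a rational function field in $N$ explicit Casimir elements.
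\end{abstract}
\maketitle

\section{Introduction}

Under congruence, a symmetric matrix has one basic $\mathrm{SL}_N$-invariant, its determinant, and an alternating matrix of even size has one, its Pfaffian. A general bilinear form $A$ has $\lfloor N/2\rfloor+1$ of them, which come from $\det(A+\lambda A^t)$ and the Pfaffian of $A-A^t$. The classical identities of Jacobi, Cayley, Muir and Sylvester do not depend on symmetry, and they apply to all minors.

For the quantum matrices of \cite{FRT} these identities are known in the same generality \cite{PW,KL}. For solutions of the reflection equation, quantum minors are replaced by Sklyanin minors. Molev \cite{Mo} proved complementary minor identities and a Sylvester theorem for twisted Yangians. Jing and Zhang \cite{JZ} proved the four identities for Noumi's quantum symmetric spaces $A_q(X_N)$ of orthogonal and symplectic type \cite{No}, and later studied twisted $q$-Yangians \cite{JZ2}. To our knowledge, the complementary minor identities in these works concern principal minors and, through auxiliary minors, those whose row and column sets differ in one element. It is also shown in \cite{JZ} that the center of $A_q(X_N)$ is generated by the Sklyanin determinant or by the quantum Pfaffian.

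Both algebras $A_q(X_N)$ are quotients of the algebra $B_q(N)$ defined by the reflection equation alone. Chekhov and Mazzocco \cite{CM} found the $N$ Casimir functions of its Poisson limit. For triangular and block triangular versions, central elements were constructed in \cite{MRS}. Recently Brodsky, Chekhov and Tang \cite{BCT} showed that a determinant, a Pfaffian and certain ratios of corner minors are Casimir elements for $B_q(N)$ itself.

This paper extends the results of \cite{JZ} to $B_q(N)$ and to all Sklyanin minors $X^I_J$. In the first part we show that the elements
\[
z_k=\sum_{|I|=|J|=k}(-q)^{\ell(I)+\ell(J)}X^I_J\,X^{J^c}_{I^c},\qquad 0\le k<N/2,
\]
together with one element $p$ of Pfaffian type when $N$ is even, freely generate the center (Theorem \ref{center}). Here $\ell(I)$ is the number of inversions between $I$ and its complement $I^c$, and $z_0=\sdet_q(X)$. The two center theorems of \cite{JZ} follow by passing to quotients.

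In the second part we prove that
\[
X^I_J\longmapsto \sdet_q(X)^{-1}X^{I^*}_{J^*},\qquad I^*=\{N+1-i: i\notin I\},
\]
defines an automorphism of the localized algebra (Theorem \ref{jacobi}). We compute every Sklyanin minor of the inverse matrix, and we obtain the laws of Cayley and Muir and the theorem of Sylvester for arbitrary minors. These results hold for every $q\neq0$, including roots of unity. For non-principal minors they extend \cite{JZ} even within the algebras $A_q(X_N)$ (Theorem \ref{quot}).

In the last section we prove that, over $\mathbb C(q)$, the elements $z_k$, $p$ and the ratios of \cite{BCT} form a complete and independent system of Casimir elements (Theorem \ref{field}). We do not determine the center at roots of unity.

Our main tool is Majid's transmutation \cite{Ma}, which Jordan and White \cite{JW} applied to minors in the untransposed reflection equation algebra. A version twisted by a diagram automorphism appears in De Commer and Matassa \cite{DM}, and Kolb \cite{Ko} described twisted invariants as twisted quantum traces. The identification of the center with the invariants follows the pattern of Kolb and Stokman \cite{KS}. We claim no novelty for these methods, and we prove the versions that we need.

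\section{The quantum coordinate algebras}

Let $\FF$ be a field and $q\in\FF^\times$. Put
\[
R=q\sum_i e_{ii}\ot e_{ii}+\sum_{i\ne j}e_{ii}\ot e_{jj}+(q-q^{-1})\sum_{i>j}e_{ij}\ot e_{ji},
\]
and let $R^t$ be its transpose in the first factor. Then $R^t_{12}=R^t_{21}$, and $R^{-1}$ is obtained by replacing $q$ with $q^{-1}$. For $I\subset[1,N]$ let $\ell(I)=\#\{(i,j)\in I\times I^c:i>j\}$. We write $i'=N+1-i$ and $I'=\{i':i\in I\}$, so that $I^*=(I^c)'$. Subsets are always listed in increasing order, and empty minors equal $1$.

Let $H$ be the bialgebra generated by the entries of $T=(t_{ij})$ subject to $RT_1T_2=T_2T_1R$. We recall some standard facts \cite{PW,KL,KSch}. The algebra $H$ is a domain with the Hilbert series of a polynomial ring in $N^2$ variables. Its quantum minors are
\begin{equation}\label{xi}
\xi^I_J=\sum_{\sigma\in S_k}(-q)^{l(\sigma)}t_{i_{\sigma(1)}j_1}\cdots t_{i_{\sigma(k)}j_k}
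=\sum_{\sigma\in S_k}(-q)^{-l(\sigma)}t_{i_{\sigma(k)}j_k}\cdots t_{i_{\sigma(1)}j_1}.
\end{equation}
The determinant $D={\det}_q(T)$ is central and grouplike, and $H[D^{-1}]$ is a Hopf algebra. One has $\Delta\xi^I_J=\sum_K\xi^I_K\ot\xi^K_J$ and
\begin{gather}
\sum_{|I|=k}(-q)^{\ell(I)}\xi^I_K\,\xi^{I^c}_L=\delta_{L,K^c}(-q)^{\ell(K)}D,\label{laplace}\\
S(\xi^I_J)=(-q)^{\ell(I)-\ell(J)}D^{-1}\xi^{J^c}_{I^c},\qquad
S^2(\xi^I_J)=q^{2\ell(I)-2\ell(J)}\xi^I_J.\label{antipode}
\end{gather}
The algebra automorphism $\tau:t_{ij}\mapsto t_{ji}$ reverses the coproduct and sends $\xi^I_J$ to $\xi^J_I$. The algebra anti-automorphism $\kappa:t_{ij}\mapsto t_{i'j'}$ preserves the coproduct and sends $\xi^I_J$ to $\xi^{I'}_{J'}$.

We bigrade $H$ by $\row(t_{ij})=\mathbf e_i$ and $\col(t_{ij})=\mathbf e_j$ in $\mathbb Z^N$. We also use the coarser grading $h(t_{ij})=i-j$, for which $h(\xi^I_J)=\ell(I)-\ell(J)$. Sums in Sweedler's notation are suppressed.

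There is a bilinear form $r$ on $H[D^{-1}]$ with $r(T_1,T_2)=R$ and
\begin{gather}
r(ab,c)=r(a,c_{(1)})r(b,c_{(2)}),\qquad r(a,bc)=r(a_{(1)},c)r(a_{(2)},b),\notag\\
r(f_{(1)},g_{(1)})f_{(2)}g_{(2)}=g_{(1)}f_{(1)}r(f_{(2)},g_{(2)}).\label{cqt}
\end{gather}
Its convolution inverse is $\bar r(f,g)=r(Sf,g)$, and $\bar r(T_1,T_2)=R^{-1}$. For homogeneous $f,g$,
\begin{equation}\label{rD}
\begin{gathered}
r(Sf,Sg)=r(f,g),\\
r(Df,g)=q^{\deg g}r(f,g),\qquad r(f,Dg)=q^{\deg f}r(f,g).
\end{gathered}
\end{equation}

\begin{lemma}\label{tri}
Let $f,g\in H$ be bihomogeneous. Both $r(f,g)$ and $\bar r(f,g)$ vanish unless $\row f+\row g=\col f+\col g$. If $h(f)\le0$ or $h(g)\ge0$, then
\[
r(f,g)=q^{(\row f,\row g)}\varepsilon(f)\varepsilon(g),\qquad
\bar r(f,g)=q^{-(\row f,\row g)}\varepsilon(f)\varepsilon(g).
\]
\end{lemma}
\begin{proof}
On monomials these forms are entries of products of matrices $R_{ab}^{\pm1}$, which only permute indices. Each off-diagonal entry contributes positively to $h(f)$ and negatively to $h(g)$. Under the hypothesis, only diagonal entries occur.
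\end{proof}

Put $\rho(f,g)=r(\tau f,g)$. This is a bialgebra pairing:
\[
\rho(ab,c)=\rho(a,c_{(1)})\rho(b,c_{(2)}),\qquad \rho(a,bc)=\rho(a_{(1)},b)\rho(a_{(2)},c).
\]
Such a pairing on $H$ is determined by its values on generators. Since $\rho(T_1,T_2)=R^t_{12}=R^t_{21}$, it is symmetric. Equivalently,
\begin{equation}\label{sym}
r(\tau g,\tau f)=r(f,g).
\end{equation}

The \emph{quantum coordinate algebra of bilinear forms} $B=B_q(N)$ is generated by the entries of $X=(x_{ij})$ subject only to
\begin{equation}\label{RE}
RX_1R^tX_2=X_2R^tX_1R.
\end{equation}
As in \cite{JZ}, set
\[
\langle X_1\cdots X_m\rangle=X_1(R^t_{12}\cdots R^t_{1m})X_2(R^t_{23}\cdots R^t_{2m})\cdots X_m.
\]

\begin{theorem}\label{Phi}
The rule $\Phi(T_1\cdots T_m)=\langle X_1\cdots X_m\rangle$ defines a linear bijection $\Phi:H\to B$, and
\begin{align}
\Phi(fg)&=\Phi(f_{(1)})\,\rho(f_{(2)},g_{(1)})\,\Phi(g_{(2)}),\label{P1}\\
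\Phi(f)\Phi(g)&=\bar r(\tau f_{(2)},g_{(1)})\,\Phi(f_{(1)}g_{(2)}).\label{P2}
\end{align}
\end{theorem}
\begin{proof}
First define $\Phi$ between the free algebras $\tilde H$ and $\tilde B$ on the same generators, and pull the forms back to the bialgebra $\tilde H$. Then \eqref{P1} is the identity
\[
\langle X_1\cdots X_m\rangle=\langle X_1\cdots X_a\rangle\Big(\prod_{i\le a<j}R^t_{ij}\Big)\langle X_{a+1}\cdots X_m\rangle,
\]
with the product in lexicographic order. The operator
\[
\Gamma(f\ot g)=\rho(f_{(2)},g_{(1)})\,f_{(1)}\ot g_{(2)}
\]
has inverse $f\ot g\mapsto\bar r(\tau f_{(2)},g_{(1)})f_{(1)}\ot g_{(2)}$. This gives \eqref{P2}. It also shows, by induction on the degree, that $\Phi:\tilde H\to\tilde B$ is bijective.

Let $U\subset\tilde H$ be the span of the entries of $\check RT_1T_2-T_1T_2\check R$, where $\check R$ is $R$ followed by the flip. These are the defining relations of $H$. The space $\Phi(U)$ is spanned by the entries of $\check RX_1R^tX_2-X_1R^tX_2\check R$, which are the relations \eqref{RE}. Both $U$ and $\tilde HU$ are coideals on which the forms vanish. Hence $\Gamma^{\pm1}$ preserves $\tilde H\ot U$ and $\tilde HU\ot\tilde H$. It follows that $\Phi(\tilde HU\tilde H)=\tilde B\,\Phi(U)\tilde B$, so $\Phi$ descends to a bijection $H\to B$.
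\end{proof}

Fix a total order on the bidegrees that is compatible with addition and compares $h$ first. For $0\ne b\in B$ let $\ini(b)$ be the lowest bihomogeneous component of $\Phi^{-1}(b)$.

\begin{corollary}\label{domain}
One has $\ini(ab)\in q^{\mathbb Z}\ini(a)\ini(b)$ for nonzero $a,b\in B$. The algebra $B$ is an Ore domain.
\end{corollary}
\begin{proof}
For bihomogeneous $f,g$, formula \eqref{P2} and Lemma \ref{tri} give
\[
\Phi^{-1}(\Phi(f)\Phi(g))=q^{-(\col f,\row g)}fg+\text{terms with larger }h.
\]
Since $H$ is a domain, the first claim follows and $B$ is a domain. A domain of polynomial growth is an Ore domain.
\end{proof}

We denote the skew field of fractions of $B$ by $\mathcal D$.

\begin{proposition}\label{coaction}
The map $X\mapsto TXT^t$ defines an algebra homomorphism and coaction $\delta:B\to H\ot B$, and
\[
\delta\Phi(f)=f_{(1)}\tau(f_{(3)})\ot\Phi(f_{(2)}).
\]
\end{proposition}
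\begin{proof}
Define $\delta$ first on $\tilde B$. The partially transposed relation $T_i^tR^t_{ij}T_j=T_jR^t_{ij}T_i^t$ gives
\[
\delta\langle X_1\cdots X_m\rangle=T_1\cdots T_m\langle X_1\cdots X_m\rangle T_1^t\cdots T_m^t,
\]
which is the stated formula. As $U$ is a coideal, $\delta$ maps $\Phi(U)$ into $H\ot\Phi(U)$, so it descends to $B$. The coaction axioms are immediate on generators.
\end{proof}

\section{Sklyanin minors and the center}

For $|I|=|J|=k$ the Sklyanin minor is
\begin{equation}\label{minor}
X^I_J=\sum_{\sigma\in S_k}(-q)^{l(\sigma)}\langle X_1\cdots X_k\rangle^{i_{\sigma(1)}\cdots i_{\sigma(k)}}_{j_1\cdots j_k}=\Phi(\xi^I_J).
\end{equation}
This is the definition of \cite{JZ}, written without denominators. Put $d=\sdet_q(X)=\Phi(D)$. By \eqref{P1} and \eqref{rD},
\begin{equation}\label{PD}
q^{\deg f}d\,\Phi(f)=\Phi(Df)=\Phi(fD)=q^{\deg f}\Phi(f)\,d,
\end{equation}
so $d$ is central. Proposition \ref{coaction} gives
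\begin{equation}\label{CB}
\delta(X^I_J)=\sum_{K,L}\xi^I_K\,\xi^J_L\ot X^K_L.
\end{equation}

Suppose that $f$ and $g$ involve only indices from a subset $P\subset[1,N]$. By Lemma \ref{tri}, so do all nonzero terms of \eqref{P1}. Hence the principal submatrix $X_P$ satisfies the reflection equation of size $|P|$, and its Sklyanin minors are the $X^I_J$ with $I,J\subset P$.

Define
\[
z_k=\sum_{|I|=|J|=k}(-q)^{\ell(I)+\ell(J)}X^I_JX^{J^c}_{I^c},\qquad
p=\sum_{|I|=N/2}(-q)^{\ell(I)}X^I_{I^c},
\]
the latter for even $N$ only. At $q=1$ the $z_k$ are the coefficients of $\det(X+\lambda X^t)$. Call $z\in B$ a \emph{semi-invariant} if $\delta z=D^m\ot z$ for some $m$.

\begin{proposition}\label{semi}
The elements $z_k$ and $p$ are semi-invariants. Every semi-invariant is central.
\end{proposition}
\begin{proof}
Apply \eqref{CB} to $z_k$ and use \eqref{laplace}, first for the sum over $J$ and then for the sum over $I$. This gives $\delta z_k=D^2\ot z_k$. In the same way $\delta p=D\ot p$.

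Let $\Phi(f)$ be a semi-invariant, so that $f_{(1)}\tau(f_{(3)})\ot f_{(2)}=D^m\ot f$. Apply $\Delta$ to the second leg, and multiply the first leg on the right by $S\tau$ of the third. We obtain
\[
f_{(1)}\ot f_{(2)}=D^mS\tau(f_{(2)})\ot f_{(1)}.
\]
Let $g\in H$ have degree $e$. Combining this relation with \eqref{P2} and \eqref{rD} gives
\begin{align*}
\Phi(f)\Phi(g)&=r(S\tau f_{(2)},g_{(1)})\Phi(f_{(1)}g_{(2)})
=q^{-me}\,r(f_{(1)},g_{(1)})\Phi(f_{(2)}g_{(2)}),\\
\Phi(g)\Phi(f)&=r(S\tau g_{(2)},f_{(1)})\Phi(g_{(1)}f_{(2)})
=q^{-me}\,r(\tau g_{(2)},\tau f_{(2)})\Phi(g_{(1)}f_{(1)}).
\end{align*}
The right-hand sides agree by \eqref{cqt} and \eqref{sym}.
\end{proof}

For the rest of this section, $\FF$ has characteristic zero and $q$ is not a root of unity. Then $H$-comodules are completely reducible. The simple ones $V_\lambda$ are indexed by partitions with at most $N$ parts and have the classical characters. Moreover $H=\bigoplus_\lambda H_\lambda$, where $H_\lambda$ is spanned by the matrix coefficients of $V_\lambda$ \cite{PW,KSch}.

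The right coaction obtained from $\delta$ by applying $\tau$ makes $B$ a locally finite $U_q(\mathfrak{sl}_N)$-module algebra. The generator $x_{ij}$ has weight $\mathbf e_i+\mathbf e_j$. The element $K_i$ acts on vectors of weight $\mu$ by $q^{(\alpha_i,\mu)}$, where $\alpha_i=\mathbf e_i-\mathbf e_{i+1}$, and
\begin{equation}\label{leibniz}
E_i(ab)=E_i(a)b+K_i(a)E_i(b),\qquad F_i(ab)=F_i(a)K_i^{-1}(b)+aF_i(b).
\end{equation}
The invariant vectors are the sums of semi-invariants. The next lemma is a case of a principle of Kolb and Stokman \cite[Lemma 3.7]{KS}.

\begin{lemma}\label{inv}
Let $A$ be a quotient of $B$ by a $\delta$-stable ideal. If $A$ is a domain, its central elements are $U_q(\mathfrak{sl}_N)$-invariant.
\end{lemma}
\begin{proof}
Fix $i$ and omit it from the notation. The center is spanned by weight vectors. Let $z\neq 0$ be one of them, with $Kz=q^\mu z$, and choose $n$ with $u=E^nz\ne0$ and $Eu=0$.

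If $E$ kills $A$, then this copy of $U_q(\mathfrak{sl}_2)$ acts trivially. Otherwise choose $x$ with $Kx=q^\nu x$, $y=Ex\ne0$ and $Ey=0$. Applying $E^n$ to $zy=yz$ and $E^{n+1}$ to $zx=xz$ gives
\[
uy=q^{n(\nu+2)}yu,\qquad c\,q^{\mu}uy=c\,q^{n\nu}yu,
\]
where $c=1+q^2+\cdots+q^{2n}\ne0$. Hence $\mu+2n=0$, so $u$ spans a trivial $U_q(\mathfrak{sl}_2)$-module. By complete reducibility $u$ is not in the image of $E$. Thus $n=0$, and $z$ is invariant.
\end{proof}

\begin{theorem}\label{center}
The center $Z(B)$ is the polynomial ring in the $\lfloor N/2\rfloor+1$ elements $z_k$ $(0\le k<N/2)$ and, for even $N$, $p$. If a quotient $A$ of $B$ by a $\delta$-stable ideal is a domain, then $Z(B)\to Z(A)$ is surjective.
\end{theorem}
\begin{proof}
By Proposition \ref{semi} and Lemma \ref{inv}, $Z(B)$ is the span of the semi-invariants. Invariants of $A$ lift to $B$ by complete reducibility, which proves the second claim.

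Proposition \ref{coaction} shows that $\Phi(H_\lambda)\cong V_\lambda\ot V_\lambda$, because transposing by $\tau$ does not change the character of a comodule. This space contains exactly one line of semi-invariants if $\lambda_i+\lambda_{i'}$ is independent of $i$, and none otherwise. Let $\Lambda$ be the set of partitions with this property, and put $\varpi_k=\mathbf e_1+\cdots+\mathbf e_k$. Then $\Lambda$ is the free commutative monoid on $\varpi_k+\varpi_{N-k}$ $(0\le k<N/2)$ and, for even $N$, $\varpi_{N/2}$.

Let $\eta_k=\xi^{[1,k]}_{[N-k+1,N]}$. The initial term of $X^I_JX^{J^c}_{I^c}$ has $h=2\ell(I)-2\ell(J)$. This is smallest only for $I=[1,k]$ and $J=[N-k+1,N]$. Hence, up to nonzero scalars,
\begin{equation}\label{inz}
\ini(z_k)=\eta_k\eta_{N-k},\qquad\text{and likewise}\qquad \ini(p)=\eta_{N/2}.
\end{equation}
By Corollary \ref{domain}, the row degrees of the initial terms of the monomials in our generators run bijectively through $\Lambda$. These monomials are therefore linearly independent. In each degree their number equals the dimension of $Z(B)$, so they form a basis.
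\end{proof}

\section{Identities for arbitrary Sklyanin minors}

In this section $\FF$ and $q\ne0$ are again arbitrary. We begin with Jacobi's theorem in the form of an identity for the matrix of cofactors.

\begin{theorem}\label{jacobi}
There is an algebra endomorphism $\Theta$ of $B$ such that
\[
\Theta(X^I_J)=d^{\,k-1}X^{I^*}_{J^*}\qquad\text{whenever } |I|=|J|=k.
\]
Consequently $B[d^{-1}]$ has an involutive automorphism $\omega$ with $\omega(X^I_J)=d^{-1}X^{I^*}_{J^*}$ for all $I,J$.
\end{theorem}
\begin{proof}
For bihomogeneous $f\in H$ put
\[
\theta(f)=(-q)^{-h(f)}D^{\deg f}\kappa\tau S(f).
\]
The product and the coproduct are each reversed twice, so $\theta$ is a bialgebra homomorphism. By \eqref{antipode},
\[
\theta(\xi^I_J)=D^{k-1}\xi^{I^*}_{J^*},\qquad \theta(t_{ij})=(-q)^{j-i}D\,S(t_{j'i'}).
\]
In particular $\theta(H)\subset H$ and $\theta\tau=\tau\theta$. From \eqref{rD} we get
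\[
r(\theta t_{ab},\theta t_{ce})=(-q)^{b-a+e-c}\,q^{N-2}\,r(t_{b'a'},t_{e'c'})=q^{N-2}\,r(t_{ab},t_{ce}).
\]
The last equality holds because the entries of $R$ satisfy $r(t_{b'a'},t_{e'c'})=r(t_{ab},t_{ce})$ and vanish unless $a+c=b+e$. It follows that
\[
\rho(\theta f,\theta g)=q^{(N-2)\deg f\,\deg g}\rho(f,g),
\]
since both sides are bialgebra pairings and they agree on generators.

Therefore the map $\Psi(f)=q^{-(N-2)\binom{\deg f}{2}}\Phi(\theta f)$ satisfies \eqref{P1}. Inverting $\Gamma$ shows that it satisfies \eqref{P2} as well. So $\Theta=\Psi\Phi^{-1}$ is an algebra homomorphism. By \eqref{PD},
\[
\Phi(D^{k-1}\xi^{I^*}_{J^*})=q^{(k-1)(N-k)+N\binom{k-1}{2}}\,d^{\,k-1}X^{I^*}_{J^*}.
\]
The exponent of $q$ equals $(N-2)\binom k2$, which proves the formula for $\Theta$.

Finally put $\omega(b)=d^{-\deg b}\Theta(b)$ for homogeneous $b$. Then $\omega(d)=d^{-1}$, so $\omega$ extends to $B[d^{-1}]$. We have $\omega^2=1$ because $I^{**}=I$.
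\end{proof}

Next we treat the inverse matrix. Let $Q=\mathrm{diag}((-q)^i)$.

\begin{theorem}\label{inverse}
The matrix $X$ is invertible over $B[d^{-1}]$. Put $Y=Q^{-1}X^{-1}Q$, and define $Y^I_J$ by the sum in \eqref{minor} with $X,q$ replaced by $Y,q^{-1}$. Then, for $|I|=|J|=k$,
\begin{equation}\label{Y}
Y^I_J=q^k\,d^{-1}\sum_{K,L}\bar r(\xi^K_I,\xi^L_J)\,X^{L^c}_{K^c}.
\end{equation}
In particular $Y^I_I=d^{-1}X^{I^c}_{I^c}$.
\end{theorem}
\begin{proof}
Extend $\Phi$ to a map $H[D^{-1}]\to B[d^{-1}]$ by requiring \eqref{PD}. By \eqref{rD}, formula \eqref{P1} remains valid. Applying it to $f_{(1)}Sf_{(2)}=\varepsilon(f)=(Sf_{(1)})f_{(2)}$ shows that $\Phi$ has a two-sided convolution inverse, namely
\[
\bar\Phi(f)=\rho(f_{(1)},Sf_{(3)})\,\Phi(Sf_{(2)}).
\]
Thus $X$ is invertible and $\bar\Phi(T_1\cdots T_k)=\langle X_1\cdots X_k\rangle^{-1}$.

We have $(Q_1Q_2)^{-1}(R^t)^{-1}Q_1Q_2=(R^{-1})^t$. So if we conjugate $\langle X_1\cdots X_k\rangle^{-1}$ by $Q^{\ot k}$ and reverse the order of the tensor factors, we obtain $\langle Y_1\cdots Y_k\rangle$ formed with $R^{-1}$. The second expansion in \eqref{xi} now gives
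\[
Y^I_J=(-q)^{\ell(J)-\ell(I)}\bar\Phi(\xi^I_J)
=(-q)^{\ell(J)-\ell(I)}\sum_{K,L}r(\xi^K_I,S\xi^L_J)\,\Phi(S\xi^K_L).
\]
By \eqref{antipode}, \eqref{rD} and \eqref{PD},
\begin{align*}
r(\xi^K_I,S\xi^L_J)&=q^{2\ell(L)-2\ell(J)}\,\bar r(\xi^K_I,\xi^L_J),\\
\Phi(S\xi^K_L)&=(-q)^{\ell(K)-\ell(L)}q^kd^{-1}X^{L^c}_{K^c}.
\end{align*}
Nonzero terms have $\ell(K)+\ell(L)=\ell(I)+\ell(J)$ by Lemma \ref{tri}, so the powers of $-q$ cancel and \eqref{Y} follows. If $I=J$, the same lemma leaves only the term $K=L=I$, and $\bar r(\xi^I_I,\xi^I_I)=q^{-k}$.
\end{proof}

The case $I=J$ contains \cite[Theorem 4.4]{JZ}. For explicit values of such forms on pairs of quantum minors, see Goodearl \cite{Go}.

In the next two theorems, $F$ is a noncommutative polynomial over $\FF$ in variables indexed by pairs $(I,J)$ with $|I|=|J|$.

\begin{theorem}[Cayley's law]\label{cayley}
If $F(X^I_J)=0$ in $B$, then $F(d^{-1}X^{I^*}_{J^*})=0$ in $B[d^{-1}]$.
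\end{theorem}
\begin{proof}
Apply $\omega$.
\end{proof}

Let $[1,N]=P\sqcup L$ be any decomposition with $n=|P|\geq 1$. The sets $P$ and $L$ may interlace. Index the generators of $B_q(n)$ by $P$, in increasing order, and put $d_L=X^L_L\in B$.

\begin{theorem}[Muir's law]\label{muir}
There is an algebra homomorphism $\psi:B_q(n)\to\mathcal D$ with
\[
\psi(X^I_J)=d_L^{-1}X^{I\cup L}_{J\cup L}\qquad(I,J\subset P),
\]
and $d_L$ commutes with its image. Hence $F(X^I_J)=0$ in $B_q(n)$ implies $F(d_L^{-1}X^{I\cup L}_{J\cup L})=0$.
\end{theorem}
\begin{proof}
Let $\iota:B_q(n)\to B$ send the generator matrix to $X_{P'}$. It sends the Sklyanin determinant to $X^{P'}_{P'}\neq0$, so it extends to a homomorphism from the localization to $\mathcal D$. Let $\omega_n$ be the involution of that localization. Then
\[
\iota\omega_n(X^I_J)=(X^{P'}_{P'})^{-1}X^{(P\setminus I)'}_{(P\setminus J)'}.
\]
Extend $\omega$ to $\mathcal D$ and put $\psi=\omega\iota\omega_n$. Since $((P\setminus I)')^*=I\cup L$, this map has the stated values. The element $X^{P'}_{P'}$ commutes with the image of $\iota$. Hence $d_L=d\,\omega(X^{P'}_{P'})$ commutes with the image of $\psi$.
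\end{proof}

\begin{theorem}[Sylvester's theorem]\label{sylv}
The matrix $\tilde X=(X^{\{i\}\cup L}_{\{j\}\cup L})_{i,j\in P}$ satisfies the reflection equation, and its Sklyanin minors are
\[
\tilde X^I_J=d_L^{\,|I|-1}X^{I\cup L}_{J\cup L}\qquad (I,J\subset P).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{muir}, $b\mapsto d_L^{\deg b}\psi(b)$ is an algebra homomorphism. It sends the generator matrix to $\tilde X$.
\end{proof}

For example, $X^{34}_{12}=x_{31}x_{42}-qx_{41}x_{32}$. So for $a<b<c<e$ outside $L$, writing $La$ for $L\cup\{a\}$, we get
\[
X^L_L\,X^{Lce}_{Lab}=X^{Lc}_{La}X^{Le}_{Lb}-q\,X^{Le}_{La}X^{Lc}_{Lb}.
\]

\section{The orthogonal and symplectic cases}

Let $\FF=\mathbb C(q)$. The algebra $A=A_q(X_N)$ is the quotient of $B$ by one of the following sets of relations, where $i<j$:
\[
\text{(O)}\quad x_{ij}=qx_{ji};\qquad\quad
\text{(Sp)}\quad x_{kk}=0,\quad x_{ji}=-qx_{ij}\quad(N\text{ even}).
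\]
Let $C$ be the identity matrix in Case (O), and $C=\sum_i(e_{2i-1,2i}-qe_{2i,2i-1})$ in Case (Sp). Then $X\mapsto C$ defines a character $\chi$ of $B$. We use three results of \cite{JZ}.

\begin{itemize}
\item The map $\phi=(\mathrm{id}\ot\chi)\delta$ induces an embedding $A\to H$, and the ordered monomials in the $x_{ij}$, with $i\le j$ in Case (O) and $i<j$ in Case (Sp), form a basis of $A$ (Theorem 2.2 and Proposition 2.3).
\item The element $\phi(d)$ is a nonzero multiple of $D^2$, and in Case (Sp) one has $\phi(\mathrm{Pf}_q(X))=D$ (Propositions 3.2 and 5.4).
\item Over $A[d^{-1}]$, the entries of $Y$ satisfy (O), respectively (Sp), with $q$ replaced by $q^{-1}$ (Proposition 4.2).
\end{itemize}

The identities of Section 4 pass to the quotient $A$. The next theorem shows that the laws of Cayley and Muir also apply to identities that hold only in $A$.

\begin{theorem}\label{quot}
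The maps $\Theta$ and $\omega$ descend to $A$ and $A[d^{-1}]$. Theorems \ref{cayley}--\ref{sylv} hold for the algebras $A_q(X_N)$, provided that $|P|$ and $|L|$ are even in Case (Sp). In Case (O), for all $I$ and $J$,
\[
\phi(X^I_J)=\sum_K\xi^I_K\,\xi^J_K,\qquad\qquad Y^I_J=d^{-1}X^{I^c}_{J^c}.
\]
\end{theorem}
\begin{proof}
Put $c_{ij}=X^{\{i\}^c}_{\{j\}^c}$, so that $\Theta(x_{ij})=c_{i'j'}$. For $k=1$ and $i<j$, formula \eqref{Y} reads
\[
d\,y_{ii}=c_{ii},\qquad d\,y_{ji}=qc_{ij},\qquad d\,y_{ij}=qc_{ji}-(q^2-1)c_{ij}.
\]
The symmetry of $Y$ therefore gives $c_{ji}=qc_{ij}$ in Case (O), and $c_{ii}=0$, $c_{ij}=-qc_{ji}$ in Case (Sp). So $\Theta$ preserves the relations of $A$. The algebra $A$ is an Ore domain, and the maps $\iota$ are injective by the monomial basis. Hence the proofs of Theorems \ref{cayley}--\ref{sylv} apply without change.

Consider Case (O). Each $R^t_{ab}$ fixes every basis tensor with distinct indices, so $\chi(X^K_L)=\delta_{KL}$. The first formula now follows from \eqref{CB}. By \eqref{antipode} it can be rewritten as
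\[
\phi(X^{L^c}_{K^c})=D^2\sum_M(-q)^{\ell(K)+\ell(L)-2\ell(M)}S(\xi^M_K\xi^M_L).
\]
Relation \eqref{cqt} and Lemma \ref{tri} give
\[
\sum_{K,L}\xi^M_K\xi^M_L\,\bar r(\xi^K_I,\xi^L_J)
=\sum_{K,L}\bar r(\xi^M_K,\xi^M_L)\,\xi^L_J\xi^K_I=q^{-k}\xi^M_J\xi^M_I.
\]
Substitute these two formulas into \eqref{Y}, where $\ell(K)+\ell(L)=\ell(I)+\ell(J)$. We obtain $\phi(dY^I_J)=\phi(X^{I^c}_{J^c})$.
\end{proof}

Theorem \ref{center} also recovers \cite[Theorems 3.8 and 5.3]{JZ}. Indeed, $\ker\phi$ is $\delta$-stable and $A$ is a domain, so $\phi(Z(A))$ is generated by the elements $\chi(z_k)D^2$ and $\chi(p)D$. In Case (O) we have $\chi(z_0)=1$ and $\chi(p)=0$, so $Z(A)=\FF[d]$. In Case (Sp) we get $\phi(Z(A))\subset\FF[D]$, so $Z(A)=\FF[\mathrm{Pf}_q(X)]$.

\section{The center of the skew field of fractions}

We keep $\FF=\mathbb C(q)$. For $1\le k<N$ put
\[
\zeta_k=\xi^{[N-k+1,N]}_{[1,k]},\qquad M_k=\Phi(\zeta_k),\qquad \varpi'_k=\mathbf e_{N-k+1}+\cdots+\mathbf e_N.
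\]
The minor $M_k$ has weight $\nu_k=\varpi_k+\varpi'_k$. We use the known fact that the $2N-1$ normal elements $\zeta_1,\dots,\zeta_{N-1},\eta_1,\dots,\eta_N$ generate distinct completely prime ideals of height one in $H$ \cite{LL}. In particular, none of them divides another.

\begin{lemma}\label{normal}
If $b\in B$ has weight $\mu$, then
\begin{equation}\label{Mk}
M_kb=q^{(\varpi'_k-\varpi_k,\,\mu)}\,bM_k.
\end{equation}
There are homomorphisms $v_k:\mathcal D^\times\to\mathbb Z$ with $v_k(M_j)=\delta_{jk}$ that vanish on $Z(B)\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $g\in H$ be bihomogeneous. Lemma \ref{tri}, applied in \eqref{P1} and \eqref{cqt}, gives
\begin{gather*}
\Phi(\zeta_kg)=q^{(\varpi_k,\row g)}M_k\Phi(g),\qquad
\Phi(g\zeta_k)=q^{(\varpi'_k,\col g)}\Phi(g)M_k,\\
\zeta_kg=q^{(\varpi'_k,\row g)-(\varpi_k,\col g)}g\zeta_k.
\end{gather*}
Since $\Phi(g)$ has weight $\row g+\col g$, this proves \eqref{Mk}. It also shows that $M_kB=\Phi(\zeta_kH)$.

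Let $a,b\notin M_kB$. The ideal $\zeta_kH$ is bigraded, so after changing $a$ and $b$ modulo $M_kB$ we may assume that $\ini(a),\ini(b)\notin\zeta_kH$. Then $\ini(ab)\notin\zeta_kH$ by Corollary \ref{domain}, and so $ab\notin M_kB$. Hence $v_k(b)=\max\{m:b\in M_k^mB\}$ is additive on products, and it extends to $\mathcal D^\times$. It satisfies $v_k(M_j)=\delta_{jk}$.

By the proof of Theorem \ref{center}, the initial term of a nonzero central element is a scalar multiple of a product of minors $\eta_j$. Such a product does not lie in $\zeta_kH$, so $v_k$ vanishes on that element.
\end{proof}

Since $\varpi'_k-\varpi_k$ is unchanged by $k\mapsto N-k$, the elements
\[
u_k=M_{N-k}M_k^{-1},\qquad 1\le k<N/2,
\]
are central in $\mathcal D$. These are the ratios found in \cite{BCT}.

\begin{lemma}\label{ideal}
Let $\mathfrak a\ne0$ be an ideal of $B$ that is spanned by weight vectors and stable under $U_q(\mathfrak{sl}_N)$. Then $\mathfrak a\cap Z(B)\ne0$.
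\end{lemma}
\begin{proof}
Let $\mathcal O=\mathbb C[q]_{(q-1)}$, and let $B_{\mathcal O}$ be the $\mathcal O$-subalgebra generated by the $x_{ij}$. Its weight spaces are free of finite rank. Its reduction modulo $q-1$ is commutative, so by Theorem \ref{Phi} it is the ring of polynomial functions on complex $N\times N$ matrices. The operators $E_i,F_i$ reduce to the infinitesimal action by congruence. The image $\bar{\mathfrak a}$ of $\mathfrak a\cap B_{\mathcal O}$ is thus a $\mathrm{GL}_N$-stable ideal with the same character as $\mathfrak a$. Characters determine multiplicities, so by Proposition \ref{semi} it suffices to find a nonzero $\mathrm{SL}_N$-invariant in $\bar{\mathfrak a}$.

Let $W$ be the zero set of $\bar{\mathfrak a}$. The invertible matrices $a$ for which $(a^t)^{-1}a$ has distinct eigenvalues form an open set. It is nonempty, as one sees from direct sums of blocks $\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$ and at most one block $(1)$. Choose such an $a$ outside $W$.

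Two invertible complex matrices $a,b$ are congruent if and only if $(a^t)^{-1}a$ and $(b^t)^{-1}b$ are similar \cite{HS}. Therefore the closed $\mathrm{SL}_N$-stable set
\[
W_a=\{b:\det(\lambda b^t-b)=\det(\lambda a^t-a)\text{ for all }\lambda\}
\]
lies in the $\mathrm{GL}_N$-orbit of $a$, and so it is disjoint from $W$. As $\mathrm{SL}_N$ is reductive, some invariant vanishes on $W$ and equals $1$ on $W_a$. A power of this invariant lies in $\bar{\mathfrak a}$.
\end{proof}

\begin{theorem}\label{field}
The center of $\mathcal D$ is the field of rational functions over $\mathbb C(q)$ in the $N$ algebraically independent elements
\[
z_k\ \ (0\le k<N/2),\qquad u_k\ \ (1\le k<N/2),\qquad p\ \ (\text{for even }N).
\]
\end{theorem}
\begin{proof}
Put $\mathbf 1=\varpi_N$. The weights occurring in $Z(B)$ lie in $\mathbb Z\mathbf 1$, and $u_k$ has weight $2\cdot\mathbf 1-2\nu_k$. Distinct monomials in the $u_k$ therefore have distinct weights modulo $\mathbb Z\mathbf 1$. With Theorem \ref{center}, this proves algebraic independence. We prove generation in three steps.

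(i) \emph{Reduction to weight vectors.} This step is a standard argument, as in \cite{GL}. Let $\mathcal E\subset\mathcal D$ be the Ore localization of $B$ at all nonzero weight vectors. It is graded by weight, and its nonzero weight vectors are invertible. For $y\in Z(\mathcal D)$, the set $\{a\in\mathcal E:ya\in\mathcal E\}$ is a nonzero ideal of $\mathcal E$. Choose a nonzero element $c$ of this ideal with the fewest weight components, normalized so that its component of weight zero is $1$. For every nonzero weight vector $a$, the element $aca^{-1}-c$ lies in the ideal and has fewer components, so it vanishes. Thus $c$ and $yc$ are central in $\mathcal E$, and so are their weight components. It remains to treat a nonzero central weight vector $y\in\mathcal E$.

(ii) \emph{Weights in $\mathbb Z\mathbf 1$.} Suppose that the weight of $y$ lies in $\mathbb Z\mathbf 1$, so that $K_iy=y$. The operators $E_i,F_i$ extend to $\mathcal E$, where \eqref{leibniz} and \eqref{Mk} remain valid. Let $w$ be $E_iy$ or $F_iy$. Applying $E_i$ or $F_i$ to $yb=by$ gives $wb=K_i(b)w$ for all $b$. Take $b=M_k$ and compare with \eqref{Mk}. We find
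\[
wM_k=q^{2(\alpha_i,\varpi'_k)}wM_k\ \text{ if }w=E_iy,\qquad
wM_k=q^{2(\alpha_i,\varpi_k)}wM_k\ \text{ if }w=F_iy.
\]
The choices $k=N-i$ and $k=i$, respectively, force $w=0$. Hence the nonzero ideal $\{b\in B:yb\in B\}$ satisfies the hypotheses of Lemma \ref{ideal}. It contains a nonzero $c\in Z(B)$, and then $yc\in Z(B)$. So $y$ lies in the fraction field of $Z(B)$.

(iii) \emph{General weights.} Let $y$ have weight $\mu$. Since $y$ commutes with every $M_k$, formula \eqref{Mk} gives $\mu_i=\mu_{i'}$ for all $i$. Hence
\[
\mu\equiv\sum_{1\le k<N/2}a_k\nu_k\pmod{\mathbb Z\mathbf 1}
\]
for some integers $a_k$. By (ii), $y^2\prod_ku_k^{a_k}$ lies in the fraction field of $Z(B)$. Applying $v_k$ gives $a_k=2v_k(y)$, so each $a_k$ is even. Now (ii) applies to $y\prod_ku_k^{a_k/2}$, and $y$ belongs to the stated field.
\end{proof}

\end{document}
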